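\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
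\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\bM}{\overline{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}

\title[Aspherical and Locally Homogeneous Quasi-Einstein Manifolds]{On Aspherical and Locally Homogeneous Quasi-Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in every dimension, the closed $m$-quasi-Einstein manifolds $(M,g,X)$ with $m>0$ and $X\neq0$ whose universal cover is a solvmanifold. The cover is an explicit bundle of Heisenberg groups over a symmetric space of non-positive curvature, determined by a symplectic representation and an invariant two-form. The same conclusion holds whenever $M$ is aspherical and locally homogeneous and its local isometry algebra has no quotient $\fsl_2(\bR)$. For $m=2$ these are classification results for vacuum near-horizon geometries. We also show that the non-aspherical case is very different. Every compact simply connected homogeneous contact manifold is a near-horizon geometry with zero cosmological constant. The groups $SL_2(\bC)$ and $SL_3(\bR)$ carry left-invariant quasi-Einstein metrics, so the Alekseevskii conjecture does not extend to this equation.
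\end{abstract}
\maketitle

\section{Introduction}

Closed aspherical manifolds rarely carry locally homogeneous Einstein metrics. Dotti \cite{Dot82} excluded the non-flat unimodular solvable groups, and by the solution of the Alekseevskii conjecture due to B\"ohm and Lafuente \cite{BL23}, all such metrics are locally symmetric. This paper treats the corresponding problem for the following equation.

\begin{defn}
Let $m>0$. A Riemannian manifold $(M,g)$ with a vector field $X$ is \emph{$m$-quasi-Einstein} with constant $\lambda\in\bR$ if
\begin{equation}\label{QE}
\Ric+\frac12\mathcal L_Xg-\frac1m X^*\otimes X^*=\lambda g,\qquad X^*=g(X,\cdot).
\end{equation}
\end{defn}

Closed solutions with $m=2$ are the \emph{near-horizon geometries} of extremal vacuum black holes, with $\lambda$ in the role of the cosmological constant \cite{KL13}.

The closed locally homogeneous solutions are known in low dimensions. Dimension three is due to Lim \cite{Lim22} (see \cite{KL13} for $m=2$), and dimension four to Cochran, Valiyakath and Wylie \cite{CVW26}. Five-dimensional unimodular Lie groups with $X$ Killing are classified in \cite{AV26,CVW26}. In arbitrary dimension, Valiyakath \cite{Val25} studied Lie groups on which $g$ and $X$ are both left-invariant. She proved that the only non-abelian nilpotent examples are the Heisenberg groups, and she classified the unimodular solvable examples under a normality assumption. Araujo and Valiyakath \cite{AV26} obtained restrictions without that assumption.

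A closed aspherical locally homogeneous manifold usually has a semisimple part as well, acting non-trivially on the solvable part. It then need not be a quotient of any unimodular solvable group. We will see that the following spaces describe the solutions in this setting.

\begin{defn}\label{def:model}
Choose the following data, any of which may be zero.
\begin{enumerate}[(i)]
\item A Lie algebra $\fl=\fl_0\oplus\fa$, where $\fa$ is abelian and $\fl_0$ is semisimple without compact factors, with Cartan decomposition $\fk\oplus\fp$. Let $D=L/K$ be the simply connected symmetric space with tangent space $\fp\oplus\fa$, where $L$ is simply connected.
\item A Euclidean space $V$ with an orthogonal complex structure $J_0$, the symplectic form $\sigma=\sqrt2\,\la J_0\cdot,\cdot\ra$, and a representation $\rho:\fl\to\fsp(V,\sigma)$. We require that $\rho(\fk)$ be skew-symmetric, $\rho(\fp\oplus\fa)$ symmetric, and $\rho|_\fa$ injective.
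\item An invariant two-form $\omega_D$ on $D$, that is, a linear combination of the K\"ahler forms of the Hermitian factors and a constant form on $\fa$.
\end{enumerate}
Let $B_\fl$ be the Killing form. On $\fp\oplus\fa$ define $q$, $\Omega$ and $g_D$ by
\begin{gather*}
q(Y,Y)=\tfrac12B_\fl(Y,Y)+\tr\rho(Y)^2,\qquad \omega_D=q(\Omega\,\cdot,\cdot),\\
g_D=q\Big(\tfrac12\big(1+\sqrt{1-2\Omega^2}\big)\,\cdot,\cdot\Big).
\end{gather*}
The associated \emph{model} is $D\times V\times\bR$, with the metric and vector field given at $(xK,v,t)$ by
\[
g=g_D+|\rho(x)^{-1}dv|^2+(dt+\alpha)^2,\qquad X=\sqrt{m\big(1+\tfrac12|d\alpha|^2\big)}\;\partial_t .
\]
Here $\alpha$ is a one-form on $D\times V$ with $d\alpha=\omega_D+\sigma$, and $|d\alpha|^2=\sum_{i<l}d\alpha(e_i,e_l)^2$ in an orthonormal frame.
\end{defn}

Thus a model is a bundle over $D$ whose fibers $V\times\bR$ are Heisenberg groups (lines, if $V=0$). By a \emph{solvmanifold} we mean a manifold isometric to a simply connected solvable Lie group, not necessarily unimodular, with a left-invariant metric. Our main result is the following.

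\begin{thm}\label{thm:main}
Let $(M,g,X)$ be a contractible $m$-quasi-Einstein manifold with $X\ne0$ Killing, on which a connected unimodular Lie group acts transitively by isometries. Assume that
\begin{enumerate}[(a)]
\item $(M,g)$ is a solvmanifold, or
\item the Lie algebra of its isometry group has no quotient isomorphic to $\fsl_2(\bR)$.
\end{enumerate}
Then $\lambda<0$, and after rescaling to $\lambda=-1$, $(M,g,X)$ is isometric to a model. Conversely, every model is an $m$-quasi-Einstein solvmanifold with $\lambda=-1$, with $X$ Killing and with a transitive unimodular group of isometries.
\end{thm}

For closed manifolds the hypotheses on $X$ and on unimodularity are automatic.

\begin{cor}\label{cor:closed}
Let $(M,g,X)$ be a closed, aspherical, locally homogeneous $m$-quasi-Einstein manifold with $X\neq 0$, whose universal cover satisfies \textup{(a)} or \textup{(b)}. Then the universal cover is homothetic to a model.
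\end{cor}

The Heisenberg groups are the models with $\fl=0$, and the solvable groups of \cite{Val25} are those with $\fl=\fa$ and $\omega_D=0$. Closed quotients of other models include circle bundles over Kuga families of abelian varieties, and nilmanifold bundles over hyperbolic manifolds (Remark \ref{rmk:closed}). We do not know whether the assumption ``(a) or (b)'' can be dropped. Factors $\fsl_2(\bR)$ also require a separate argument for Einstein metrics on contractible spaces \cite{BL22}.

The main step of the proof shows that the quotient of $M$ by the flow of $X$ has abelian nilradical. We compare the Ricci curvature on a minimal ideal with the Ricci curvature on the directions paired with it by $dX^*$. Comparisons of this kind appear in \cite{Val25}, through Kirillov's lemma, and in \cite[Theorem A]{AV26}. To handle semisimple factors and rotations, we regard the paired directions as one closed one-form with values in a flat bundle. We then prove a Bochner formula for it, in the spirit of Matsushima and Murakami \cite{MM63}, using a harmonic metric \cite{Cor88} on the bundle instead of the given one.

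By \cite{BL23}, a homogeneous Einstein manifold with $\lambda<0$ is diffeomorphic to a Euclidean space. One might therefore expect asphericity to be nearly automatic for non-compact simple groups. Our second result shows that it is not.

\begin{thm}\label{thm:elliptic}
Let $G$ be a connected semisimple Lie group with finite center, Killing form $B$ and maximal compact subgroup $K$. Let $0\neq\xi\in\fk$, and let $H$ be the centralizer of $\xi$ in $K$. Suppose that $B(\xi,\cdot)|_\fh$ is proportional to the differential of a non-trivial character $\chi:H\to S^1$. Then for all $m>0$ and $\lambda<0$, the space $G/\ker\chi$ has a $G$-invariant $m$-quasi-Einstein metric with constant $\lambda$ and with $X\neq0$ Killing. If $G$ is compact, the same holds for $\lambda=0$.
\end{thm}

These spaces are not aspherical unless $\xi$ is central in $\fk$. For $G=SL_3(\bR)$ or $PSL_2(\bC)$ we have $K=SO(3)$, and $\chi$ can be taken injective. For compact $G$, the theorem of Boothby and Wang \cite{BW58} shows that the universal covers include all compact simply connected homogeneous contact manifolds. We obtain:

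\begin{cor}
The groups $SL_3(\bR)$ and $SL_2(\bC)$ admit left-invariant $m$-quasi-Einstein metrics for all $m>0$. Every compact simply connected homogeneous contact manifold carries a homogeneous near-horizon geometry for each $\lambda\leq0$.
\end{cor}

Earlier homogeneous examples include metrics on compact simple groups \cite{CLZ16} and on $S^2\times S^3$ \cite{CVW26}. On $SL_3(\bR)$ and $SL_2(\bC)$ there is no left-invariant Einstein metric \cite{BL23}.

Finally, we show that new phenomena occur without unimodularity. A solvable Lie group with a left-invariant metric is \emph{standard} if the orthogonal complement of its derived algebra is abelian. Einstein solvmanifolds are standard by a theorem of Lauret \cite{Lau10}.

\begin{thm}\label{thm:nonunimodular}
For each $m>0$ and in every sufficiently large dimension, there is a non-standard solvable Lie group with a left-invariant $m$-quasi-Einstein structure $(g,X)$ for which $X$ is not Killing and $X^*$ is not closed.
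\end{thm}

A vector field of this type is one of the alternatives in the rank-one result \cite[Theorem C]{AV26}. Our examples have rank two.

\section{Preliminaries}

Manifolds are connected. We write $\Ric$ for both the Ricci tensor and the Ricci operator, $\sym A$ for the symmetric part of an operator, and $|A|^2=\tr A^tA$. To a two-form $\omega$ we associate the operator $J$ with $\omega(Y,Y')=\la JY,Y'\ra$, so that $|J|^2=2|\omega|^2$.

\subsection{Curvature of unimodular homogeneous spaces}

Let $G/H$ be a Riemannian homogeneous space with reductive decomposition $\fg=\fh\oplus\fm$ and Killing form $B$, and let $\{e_i\}$ be an orthonormal basis of $\fm$. The invariant vector field with value $Y\in\fm$ has divergence $-\tr\ad_Y$. Hence $\fg$ is unimodular if and only if all invariant vector fields are divergence free. In that case invariant forms satisfy
\begin{equation}\label{parts}
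\la d\beta,\omega\ra=\la\beta,\delta\omega\ra,
\end{equation}
and by \cite[7.38]{Bes87}, for $Y\in\fm$,
\begin{equation}\label{ric1}
\Ric(Y,Y)=-\frac12\sum_i|[Y,e_i]_\fm|^2-\frac12B(Y,Y)+\frac14\sum_{i,l}\la[e_i,e_l]_\fm,Y\ra^2 .
\end{equation}
Let $S_Y$ be the symmetric part of $[Y,\cdot]_\fm:\fm\to\fm$. Expanding $B(Y,Y)$ in blocks gives
\begin{equation}\label{ric2}
\Ric(Y,Y)=-|S_Y|^2-\sum_i\la[Y,[Y,e_i]_\fh],e_i\ra+\frac14\sum_{i,l}\la[e_i,e_l]_\fm,Y\ra^2 .
\end{equation}
We regard a closed invariant two-form as a $2$-cocycle on $\fg$ whose kernel contains $\fh$.

\subsection{Reduction to the Einstein--Maxwell equations}

The next lemma is the usual Kaluza--Klein reduction.

\begin{lemma}\label{lem:KK}
Let $M\to\bM$ be a principal bundle with group $\bR$ or a circle $\bR/\ell\bZ$, connection form $\vartheta$ and curvature $\omega$. Let $g=\bar g+\vartheta^2$, and let $X$ be a vertical field of constant non-zero length. Then \eqref{QE} holds if and only if $|X|^2=m(\frac14|J|^2-\lambda)$ and, on $(\bM,\bar g)$,
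\begin{equation}\label{EM}
\Ric=\lambda-\tfrac12J^2,\qquad\delta\omega=0 .
\end{equation}
\end{lemma}

\begin{proof}
The field $X$ is Killing. By O'Neill's formulas \cite[Chapter 9]{Bes87}, the Ricci tensor of $g$ has vertical part $\frac14|J|^2$, mixed part $\pm\frac12\delta\omega$, and horizontal part $\Ric_{\bar g}+\frac12J^2$.
\end{proof}

\begin{lemma}\label{lem:base}
Under the hypotheses of Theorem \ref{thm:main} we have $\lambda<0$, and the flow of $X$ makes $M$ a principal $\bR$-bundle over a contractible homogeneous space $\bM=G/H$. Here $G$ is the connected isometry group of $M$ modulo the flow of $X$. It is unimodular and preserves $\bar g$ and $\omega$. The group $H$ is compact and connected, and $\fh$ meets the nilradical $\fn$ of $\fg$ trivially.
\end{lemma}

\begin{proof}
Let $\widehat G$ be the connected isometry group of $M$. Since $X^*\otimes X^*=m(\Ric-\lambda g)$, it preserves $X$, so the flow of $X$ is central in $\widehat G$. Every $\widehat G$-invariant vector field is invariant under the given unimodular group, hence divergence free. So $\widehat G$ is unimodular.

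If $\lambda\ge0$, then $\Ric\geq0$. By the Cheeger--Gromoll splitting theorem, $M$ is then the product of a compact manifold and a Euclidean space. Being contractible, it is flat, which forces $X=0$. Thus $\lambda<0$.

A central Killing field $Y$ has constant length, so $\Ric(Y,Y)=|\nabla Y|^2\geq0$. As $\Ric<0$ on $X^\perp$, the center of $\widehat G$ is one-dimensional. The flow of $X$ is its identity component, so it is closed and acts freely and properly. It is not a circle, because a circle cannot act freely on a contractible manifold. Hence $\bM$ is contractible, $G$ is unimodular, and $H$ is isomorphic to the isotropy group of $\widehat G$. An element of $\fh\cap\fn$ acts on the Lie algebra of $\widehat G$ by an operator that is both nilpotent and semisimple. It is therefore central, and so it vanishes.
\end{proof}

Until the end of the proof of Theorem \ref{thm:main} we take $\lambda=-1$ and work on $\bM=G/H$, where \eqref{EM} holds.

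\subsection{The reductive quotient}

The Lie algebra $\fl=\fg/\fn$ is reductive. Write $\fl=\fl_0\oplus\fz$, with $\fl_0$ semisimple and $\fz$ the center, and identify $\fh$ with its image in $\fl$. Choose a Cartan decomposition $\fl_0=\fk\oplus\fp$ with $\fh\subset\fk\oplus\fz$, and let $\ft$ be the center of $\fk$. Let $\fl_s=\fk_s\oplus\fp_s$, $1\le s\le r$, be the non-compact simple ideals. We call $\fl_s$ \emph{special} if it is isomorphic to $\fso(k,2)$ for some $k\geq3$. In that case $\fk_s=\fso(k)\oplus\bR Z_s$ and $\fp_s=\bR^k\otimes\bR^2$, where $Z_s$ is the standard generator of the rotations of $\bR^2$.

\begin{lemma}\label{lem:isotropy}
We have $[\fk,\fk]\subset\fh$, so that $\fl=\fh\oplus\ff\oplus\fp$ for some subspace $\ff\subset\ft\oplus\fz$. The spaces $\ff,\fp_1,\dots,\fp_r$ are mutually orthogonal for every $\fh$-invariant bilinear form. If $\fl_s$ is not special, every $\fh$-invariant inner product on $\fp_s$ is a multiple of the Killing form of $\fl_s$.
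\end{lemma}

\begin{proof}
Since $G/H$ is contractible, $H$ is a maximal compact subgroup of $G$. A lift of $[\fk,\fk]$ to a Levi subalgebra generates a compact subgroup, so $\fh$ contains a subalgebra isomorphic to $[\fk,\fk]$. The only such subalgebra of $\fk\oplus\fz$ is $[\fk,\fk]$ itself.

Suppose that exactly $r'$ of the $\fl_s$ are isomorphic to $\fsl_2(\bR)$. If $r'>0$, then (a) holds. So $\fsl_2(\bR)^{r'}$ is the sum of the projection of $\fh$ and a solvable subalgebra, which has dimension at most $2r'$. Hence $\fh$ projects onto $\fso(2)^{r'}$, and the corresponding $\fp_s$ are non-trivial, irreducible and pairwise inequivalent.

For the other factors, $[\fk_s,\fk_s]$ has no non-zero fixed vector in $\fp_s$, and it acts trivially on $\ff$ and on $\fp_{s'}$ for $s'\ne s$. As $\fh$ centralizes $\ff$, the orthogonality follows. Finally, $[\fk_s,\fk_s]$ is irreducible on $\fp_s$ for these factors unless $\fl_s$ is special. This is clear if $\fk_s$ is semisimple, and otherwise it follows from the list of irreducible Hermitian symmetric spaces \cite[Chapter X]{Hel78}.
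\end{proof}

We take for $\fm$ the preimage of $\ff\oplus\fp$ in $\fg$. Then $\fm=\fn\oplus\fn^\perp$, and we identify the $\fh$-module $\fn^\perp$ with $\ff\oplus\fp$.

\begin{lemma}\label{lem:adapted}
Let $\fb\subset\fn$ be a minimal ideal of $\fg$. Then $[\fn,\fb]=0$, so $\fb$ is an irreducible $\fl$-module. It has an inner product for which $\fk$ and $\fh$ act skew-symmetrically, $\fp$ acts symmetrically, and each element of $\fz$ acts with scalar symmetric part.
\end{lemma}

We call such an inner product \emph{adapted}. For it, all elements of $\ff$ and all elements of $\fp$ act by normal operators.

\begin{proof}
The intersection of $\fb$ with the center of $\fn$ is a non-zero ideal, so it equals $\fb$. Every representation of $\fl_0$ has an inner product for which $\fk$ is skew-symmetric and $\fp$ is symmetric (see \cite{MM63}). By Schur's lemma, $\fz$ acts either by real scalars or through $\bR+\bR I$, where $I$ is a complex structure commuting with $\fl$. In the second case we average the inner product so that $I$ is orthogonal. An element of $\fh$ then has scalar symmetric part and trace zero, so it is skew-symmetric.
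\end{proof}

\section{Structure of the nilradical}

\subsection{A Bochner formula}

The following identity holds on any unimodular homogeneous space. Let $\psi$ be a representation of $\fg$ on a Euclidean space $U$ with orthonormal basis $\{\varepsilon_j\}$. Let $\eta:\fg\to U$ be a linear map with
\begin{equation}\label{cocycle}
\eta([Y,Y'])=\psi(Y)\eta(Y')-\psi(Y')\eta(Y),\qquad\eta(\fh)=0 .
\end{equation}
Put $u_i=\eta(e_i)$ and $\psi_i=\psi(e_i)=s_i+\kappa_i$, with $s_i$ symmetric and $\kappa_i$ skew-symmetric. Define $A_j\in\fm$ and $N_{il},S_{il}\in U$ by
\begin{gather*}
A_j=\sum_i\la u_i,\varepsilon_j\ra e_i,\qquad N_{il}=\sum_k\la[e_k,e_i]_\fm,e_l\ra u_k,\\
S_{il}=\tfrac12\big(\psi_i^tu_l+\psi_l^tu_i+N_{il}+N_{li}\big).
\end{gather*}

\begin{prop}\label{prop:bochner}
If $\sum_i[\psi_i,\psi_i^t]=0$, then
\[
\sum_j\Ric(A_j,A_j)=2\sum_{i,l}\la s_iu_l,s_lu_i\ra-\Big|\sum_is_iu_i\Big|^2+\Big|\sum_i\kappa_iu_i\Big|^2-\sum_{i,l}|S_{il}|^2 .
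\]
\end{prop}

\begin{proof}
Sums run over all indices that appear. By \eqref{ric2} and \eqref{cocycle},
\begin{equation}\label{b1}
\sum\Ric(A_j,A_j)=-\sum|S_{A_j}|^2-C+P,
\end{equation}
where $C=\sum\la[A_j,[A_j,e_k]_\fh],e_k\ra$ and
\[
P=\tfrac14\sum|\psi_iu_l-\psi_lu_i|^2=\tfrac12\sum|\psi_iu_l|^2-\tfrac12\sum\la\psi_iu_l,\psi_lu_i\ra .
\]
Since $\la N_{il},\varepsilon_j\ra=\la[A_j,e_i]_\fm,e_l\ra$, we have
\begin{equation}\label{b2}
\begin{aligned}
\sum|S_{il}|^2={}&\sum|S_{A_j}|^2+\tfrac12\sum|\psi_i^tu_l|^2+\tfrac12\sum\la\psi_i^tu_l,\psi_l^tu_i\ra\\
&+\sum\la\psi_i^tu_l,N_{il}\ra+\sum\la\psi_i^tu_l,N_{li}\ra .
\end{aligned}
\end{equation}
By \eqref{cocycle}, the first of the last two sums equals
\[
\sum\la\eta([e_k,e_i]),\psi_iu_k\ra=\sum\la\psi_ku_i-\psi_iu_k,\psi_iu_k\ra=-2P .
\]
For $W\in\fh$ we have $\psi(W)u_k=\eta([W,e_k])$, and $\ad_W$ is skew-symmetric on $\fm$. So the second sum equals
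\begin{align*}
\sum\la u_l,\psi([e_k,e_l]_\fm)u_k\ra&=\sum\la u_l,[\psi_k,\psi_l]u_k\ra-\sum\la[[e_k,A_j]_\fh,e_k],A_j\ra\\
&=\sum\la u_l,[\psi_k,\psi_l]u_k\ra+C .
\end{align*}
The hypothesis gives $\sum|\psi_i^tu_l|^2=\sum|\psi_iu_l|^2$. Adding \eqref{b1} and \eqref{b2}, we obtain
\[
\sum\Ric(A_j,A_j)+\sum|S_{il}|^2=\sum\big\la u_l,\big(\tfrac12\psi_i^t\psi_l+\tfrac12\psi_i\psi_l^t+[\psi_i,\psi_l]\big)u_i\big\ra .
\]
The operator in parentheses is $2s_is_l-s_ls_i-\kappa_l\kappa_i+([s_i,\kappa_l]+[\kappa_i,s_l])$. Its last summand is a symmetric operator that is antisymmetric in $(i,l)$, so it contributes nothing. The other three give the stated terms.
\end{proof}

\subsection{Minimal ideals}

Fix a minimal ideal $\fb\subset\fn$ and an adapted inner product on it. Choose a basis $\{y_j\}$ of $\fb$ that is orthonormal for this inner product and orthogonal for $\bar g$, and put $x_j=\bar g(y_j,y_j)$. Choose the orthonormal basis $\{e_i\}$ of $\fm$ so that each vector lies in $\fb$, in $\fn\cap\fb^\perp$, in $\ff$, or in some $\fp_s$.

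\begin{lemma}\label{lem:positive}
We have $\sum_j\Ric(y_j,y_j)\ge0$. If equality holds, then $\bar g|_\fb$ is adapted and $\fh\oplus\fb^\perp$ is a subalgebra.
\end{lemma}

\begin{proof}
Write $[e_i,y_k]=\sum_ja^i_{jk}y_j$. Since $\fb$ is an abelian ideal, \eqref{ric1} gives
\[
\sum_j\Ric(y_j,y_j)=\frac12\sum_{i,j,k}(a^i_{jk})^2\Big(\frac{x_j^2}{x_k}-x_j\Big)+\frac14\sum_j\sum_{e_i,e_l\perp\fb}\la[e_i,e_l]_\fm,y_j\ra^2 .
\]
Each matrix $a^i$ is normal, so $\sum_{j,k}(a^i_{jk})^2(x_k-x_j)=0$. The first term therefore equals $\frac12\sum(a^i_{jk})^2(x_j-x_k)^2/x_k\geq 0$.

Suppose that both terms vanish. The vanishing of the second says that $\fh\oplus\fb^\perp$ is a subalgebra. The vanishing of the first says that $\diag(x_j)$ commutes with every $a^i$. It also commutes with $\fh$, which preserves both inner products. By irreducibility it is scalar.
\end{proof}

\begin{prop}\label{prop:negative}
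We have $\sum_j\Ric(Jy_j,Jy_j)\le0$.
\end{prop}

\begin{proof}
Let $\psi$ be the representation on $U=\fb^*$, and declare the basis $\{\varepsilon_j\}$ dual to $\{y_j\}$ to be orthonormal. Put $\eta(Y)=\omega(\cdot,Y)|_\fb$. Then \eqref{cocycle} follows from $d\omega=0$, and $A_j=Jy_j$. Each $\psi_i$ is normal, so Proposition \ref{prop:bochner} applies.

We have $\psi_i=0$ when $e_i\in\fn$. Divide the other indices into three sets: $F$ for the vectors in $\ff$, $E$ for those in the special $\fp_s$, and $O$ for those in the remaining $\fp_s$. The operator $s_i$ is scalar for $i\in F$, and $\kappa_i=0$ for $i\notin F$. For $I\in\{F,E,O\}$ put
\[
d_I=\sum_{i\in I}s_iu_i,\qquad R_I=\sum_{i,l\in I}\la s_iu_l,s_lu_i\ra,\qquad T_I=\sum_{i,l\in I}\la u_i,u_l\ra\tr(s_is_l),
\]
and let $d=d_F+d_E+d_O$ and $c=\sum_i\kappa_iu_i$. Operators $s_i$ from different sets commute, and $R_F=|d_F|^2$. Hence Proposition \ref{prop:bochner} reads
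\begin{equation}\label{n1}
\sum_j\Ric(A_j,A_j)=2R_E+2R_O+|d|^2-2|d_E|^2-2|d_O|^2+|c|^2-\sum_{i,l}|S_{il}|^2 .
\end{equation}
We estimate three disjoint parts of the last sum.

\emph{The indices $i,l\in F$.} Here $N_{il}=0$, because $[\fl,\ff]\subset\fp$ is orthogonal to $\ff$. The operators $\psi_i$, $i\in F$, and their transposes all commute. Thus
\begin{gather*}
\sum\la\psi_i^tu_l,\psi_l^tu_i\ra=|d_F+c|^2,\\
\sum|\psi_i^tu_l|^2=\sum|\psi_iu_l|^2\geq\sum\la\psi_iu_l,\psi_lu_i\ra=|d_F-c|^2 .
\end{gather*}
This part is therefore at least $|d_F|^2+|c|^2$.

\emph{The indices $i,l\in E\cup O$, not both in $E$.} Here $N_{il}+N_{li}=0$. Indeed, $[\fp,\fp]\subset\fh\oplus\ff$, while $\ad\ff$ preserves each $\fp_s$ and is skew-symmetric on the non-special ones by Lemma \ref{lem:isotropy}. So $|S_{il}|^2=\frac14|s_iu_l+s_lu_i|^2\geq\la s_iu_l,s_lu_i\ra$, and this part is at least $R_O+2\la d_E,d_O\ra$.

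\emph{The indices with $e_i,e_l\in\fb$.} This part is $\sum_jQ(A_j)$, where $Q(Y)=|\sym(\ad_Y|_\fb)|^2$ is computed with $\bar g$. The quadratic form $Q$ is $\fh$-invariant and descends to $\ff\oplus\fp$, so $\ff,\fp_1,\dots,\fp_r$ are $Q$-orthogonal. By Schur triangularization, $Q(Y)$ is at least the sum of the squares of the real parts of the eigenvalues of $\ad_Y|_\fb$. For $Y$ in $\ff$ or in $\fp$, this sum is $|\sym\psi(Y)|^2$, since $\psi(Y)$ is normal. So this part is at least $T_F+T_E+T_O$. Note that $T_F=(\dim U)|d_F|^2$.

Inserting the three bounds in \eqref{n1} gives
\begin{align*}
\sum_j\Ric(A_j,A_j)\le{}&(2R_E-T_E)+(R_O-T_O)\\
&+2\la d_F,d_E+d_O\ra-|d_E|^2-|d_O|^2-(\dim U)|d_F|^2 .
\end{align*}
The second line is non-positive if $\dim U\ge2$. It is also non-positive if $\dim U=1$, since then $d_E=d_O=0$. It remains to show that $R_O\le T_O$ and $2R_E\le T_E$.

Fix $I$ and an orthonormal basis of $U$, and put $t_{\alpha\beta\gamma}=\sum_{i\in I}(s_i)_{\alpha\beta}(u_i)_\gamma$. This tensor is symmetric in $\alpha,\beta$, and
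\begin{equation}\label{n2}
T_I=\sum t_{\alpha\beta\gamma}^2,\qquad R_I=\sum t_{\alpha\beta\gamma}\,t_{\alpha\gamma\beta}.
\end{equation}
The Cauchy--Schwarz inequality gives $R_O\le T_O$.

For $I=E$ we may assume that $u_i\neq0$ for some $i\in E$. Let $\tau=\exp\psi(\pi\sum Z_s)$, the sum being over the special factors. It is orthogonal and anticommutes with $s_i$ for $i\in E$. A representation of $\fso(k,2)$ integrates, after complexification, to $\mathrm{Spin}(k+2,\bC)$. In that group the rotations through $2\pi$ in all coordinate planes give the same central element. Hence $\tau^2=\exp\psi(W)$ for some $W\in[\fk,\fk]\subset\fh$ such that $\exp\ad_W$ is the identity on $\fl$, and thus on $\fn^\perp$. It follows that $\tau^2$ commutes with $\psi(\fl)$ and, since $\eta$ is $\fh$-equivariant, fixes each $u_i$ with $i\in E$. By irreducibility, $\tau^2=1$.

Now use an eigenbasis of $\tau$ in \eqref{n2}, and give each index the sign of its eigenvalue. Then $t_{\alpha\beta\gamma}=0$ unless $\alpha$ and $\beta$ have opposite signs. So only entries in which $\beta$ and $\gamma$ have the same sign contribute to $R_E$. By the symmetry in $\alpha,\beta$, the squares of these entries add up to $\frac12T_E$. Cauchy--Schwarz gives $R_E\le\frac12T_E$.
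\end{proof}

\begin{thm}\label{thm:nilradical}
The nilradical $\fn$ is abelian, and it is an orthogonal sum of minimal ideals on each of which $\bar g$ is adapted. Moreover, $\fh\oplus\fn^\perp$ is a subalgebra, and $J^2=-2$ on $\fn$.
\end{thm}

\begin{proof}
Let $\fb\subset\fn$ be a minimal ideal. By \eqref{EM}, $\Ric$ commutes with $J$ and $-J^2=2(\Ric+1)$. Therefore
\[
\sum_j\Ric(Jy_j,Jy_j)=2\sum_j|\Ric y_j|^2+2\sum_j\Ric(y_j,y_j).
\]
The left side is non-positive by Proposition \ref{prop:negative}, and both sums on the right are non-negative by Lemma \ref{lem:positive}. So the Ricci operator vanishes on $\fb$, which means that $J^2=-2$ there, and equality holds in Lemma \ref{lem:positive}.

The space $\fn\cap\fb^\perp$ is normalized by the subalgebra $\fh\oplus\fb^\perp$ and centralized by $\fb$, so it is an ideal of $\fg$. By induction, $\fn$ is an orthogonal sum of minimal ideals $\fb_\nu$. Each of them is central in $\fn$, and $\fh\oplus\fn^\perp=\bigcap_\nu(\fh\oplus\fb_\nu^\perp)$.
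\end{proof}

\section{Classification of aspherical quasi-Einstein manifolds}

By Theorem \ref{thm:nilradical} we may identify $\fl$ with the subalgebra $\fh\oplus\fn^\perp$. We add the trivial summands of $\fn$ to $\fz$ and to $\ff$, and denote the sum of the other summands by $V$. Then
\[
\fg=\fl\ltimes_\rho V,\qquad\fm=\ff\oplus\fp\oplus V,
\]
and the second sum is orthogonal. The operators in $\rho(\fk)$ and $\rho(\fh)$ are skew-symmetric, and those in $\rho(\fp)$ are symmetric. Those in $\rho(\fz)$ have scalar symmetric part on each summand of $V$. Lemma \ref{lem:isotropy} remains valid.

\begin{lemma}\label{lem:split}
We have $\omega(\fl,V)=0$. The form $\sigma=\omega|_V$ is $\fl$-invariant and equals $\sqrt2\la J_0\cdot,\cdot\ra$ for an orthogonal complex structure $J_0$.
\end{lemma}

\begin{proof}
The map $Y\mapsto\omega(\cdot,Y)|_V$ is a $1$-cocycle of $\fl$ with values in $V^*$. Since $\fl$ is reductive and $V^*$ is a sum of non-trivial irreducible modules, $H^1(\fl,V^*)=0$. So there is $\beta\in V^*$ with $\omega(v,Y)=-\beta([v,Y])$ for $v\in V$ and $Y\in\fl$. It is $\fh$-invariant, and extended by zero it defines an invariant one-form on $\bM$. The form $d\beta$ is the component of $\omega$ in $(\ff\oplus\fp)^*\wedge V^*$. By \eqref{parts} and \eqref{EM}, $|d\beta|^2=\la d\beta,\omega\ra=0$.

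Thus $J$ preserves $V$, and we put $J_0=J|_V/\sqrt2$. The invariance of $\sigma$ follows from $d\omega=0$ and $[V,V]=0$.
\end{proof}

\begin{lemma}\label{lem:symmetric}
On every $\fp_s$ the metric is a multiple of the Killing form of $\fl_s$. Moreover, $\fk\subset\fh$.
\end{lemma}

\begin{proof}
Let $\fl_s$ be special. The metric on $\fp_s=\bR^k\otimes\bR^2$ is $\fso(k)$-invariant. So, for a suitable orthonormal basis $w_1,w_2$ of $\bR^2$, the spaces $\bR^k\otimes w_1$ and $\bR^k\otimes w_2$ are orthogonal, and the metric on them is $x_1B_\fl$ and $x_2B_\fl$. They are interchanged by $\ad_{Z_s}$. Let $Y_1,Y_2$ be unit vectors in them. By \eqref{ric1},
\[
\Ric(Y_1,Y_1)=-\frac{c_1}{x_1}+c_2\Big(\frac{x_1}{x_2}-\frac{x_2}{x_1}\Big)-\frac{c_3}{x_1x_2},
\]
and the same formula holds for $Y_2$ with $x_1$ and $x_2$ interchanged. Here $c_1>0$ comes from $\frac12B_\fl+\tr\rho^2$, the constant $c_2\geq0$ comes from the action of $\ff$, and $c_3$ comes from the $\ff$-component of $[\fp_s,\fp_s]$.

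By Lemmas \ref{lem:isotropy} and \ref{lem:split}, $J$ preserves $\fp_s$. Every $\fso(k)$-invariant two-form on $\fp_s$ is a multiple of $B_\fl([Z_s,\cdot],\cdot)$, so $|JY_1|=|JY_2|$. Then \eqref{EM} gives $\Ric(Y_1,Y_1)=\Ric(Y_2,Y_2)$. The difference of these two numbers has the sign of $x_1-x_2$, so $x_1=x_2$.

Now let $Z\in\ft$, and let $Y\in\ff$ satisfy $Z-Y\in\fh$. Then $\ad_Y$ preserves $\fm$ and is skew-symmetric on it. So $\Ric(Y,Y)\ge0$ by \eqref{ric2}. On the other hand, $JY=0$. Indeed, $\omega(Z,\fp\oplus V)=0$ by Lemmas \ref{lem:isotropy} and \ref{lem:split}. We have $\omega(Z,\fz)=0$ because $d\omega=0$ and $Z\in[\fl,\fl]$, and $\omega(Z,\ft)=0$ because $\omega|_{\fl_0}$ is exact. Hence \eqref{EM} gives $\Ric(Y,Y)=-|Y|^2$. So $Y=0$ and $Z\in\fh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:symmetric} we may take $\ff\subset\fz$. The subalgebra $(\bigoplus_s\fl_s\oplus\ff)\ltimes V$ is still transitive on $\bM$, and its isotropy algebra is $\bigoplus_s\fk_s$. We replace $\fl$ by $\bigoplus_s\fl_s\oplus\ff$. Since $\bM$ is simply connected, we obtain $\bM=D\times V$, where $D=L/K$ is the symmetric space with tangent space $\fp\oplus\ff$, and
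\begin{equation}\label{base}
\bar g=g_D+|\rho(x)^{-1}dv|^2,\qquad\omega=\omega_D+\sigma,
\end{equation}
with $g_D$ and $\omega_D$ invariant.

For $Y\in\ff$, the symmetric and skew-symmetric parts of $\rho(Y)$ commute with $\rho(\fl)$. They lie in $\fsp(V,\sigma)$, which is closed under transposition. Replacing $\rho(Y)$ by its symmetric part does not change \eqref{base}. So we may assume that $\rho(\fp\oplus\ff)$ is symmetric.

For any metric of the form \eqref{base} with such a $\rho$, formulas \eqref{ric1} and \eqref{ric2} give
\begin{equation}\label{ricmodel}
\Ric=0\ \text{ on }V,\qquad\Ric=-q\ \text{ on }\fp\oplus\ff,\qquad q=\tfrac12B_\fl+\tr\rho^2 .
\end{equation}
The mixed terms vanish because $v\mapsto-v$ is an isometry. As $J^2=-2$ on $V$, the first equation of \eqref{EM} is equivalent to
\begin{equation}\label{onD}
q=g_D\big((1+\tfrac12J^2)\,\cdot,\cdot\big)\quad\text{on }\fp\oplus\ff .
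\end{equation}
The kernel of $q$ is $\ff\cap\ker\rho$. By \eqref{onD} it is $J$-invariant, and $J^2=-2$ on it. We move it into $V$ as a trivial summand, and call its orthogonal complement in $\ff$ by the name $\fa$.

On $\fp\oplus\fa$ put $P=(1+\frac12J^2)^{-1}\geq1$. Then $g_D=q(P\cdot,\cdot)$ and $\Omega=PJ$, so
\[
P^2-P=-\tfrac12\Omega^2,\qquad\text{that is,}\qquad P=\tfrac12\big(1+\sqrt{1-2\Omega^2}\big).
\]
The bundle $M\to\bM$ is trivial, so its connection form is $dt+\alpha$ with $d\alpha=\omega$. Lemma \ref{lem:KK} determines $|X|$. Hence $(M,g,X)$ is a model.

Conversely, consider a model. Then $J=P^{-1}\Omega$ on $\fp\oplus\fa$, so \eqref{onD} holds, and the first equation of \eqref{EM} follows from \eqref{ricmodel}. The one-form $\delta\omega$ is invariant under $L\ltimes V$ and under $v\mapsto-v$. It therefore lies in $\fa^*$ and is closed, and \eqref{parts} gives $|\delta\omega|^2=\la d\delta\omega,\omega\ra=0$. By Lemma \ref{lem:KK} the model is $m$-quasi-Einstein.

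Every isometry of $D\times V$ that preserves $\omega$ lifts to an isometry of the model preserving $X$, uniquely up to a translation in $t$. So a central extension of the unimodular group $L\ltimes V$ acts transitively. An Iwasawa decomposition gives a solvable subgroup of $L\ltimes V$ that is simply transitive on $D\times V$, and its preimage is solvable and simply transitive on the model.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
On a closed $m$-quasi-Einstein manifold of constant scalar curvature, $X$ is Killing \cite[Theorem 4.2]{Gho20}. The universal cover of $M$ is contractible, and it is homogeneous by \cite{Sin60}. Its isometry group contains a lattice and is therefore unimodular. Theorem \ref{thm:main} applies.
\end{proof}

\begin{rmk}\label{rmk:closed}
When $\omega_D=0$, the model is $(L\ltimes N)/K$, where $N=V\times\bR$ is the Heisenberg group of $\sigma$. Take $L$ linear and semisimple, and let $\Gamma\subset L$ be a torsion-free cocompact lattice preserving a lattice $\Lambda\subset V$ on which $\sigma$ is integral. Then $\Gamma\ltimes(\Lambda\times\frac12\bZ)$ acts freely, properly and cocompactly on the model. Kuga families over compact Shimura curves arise in this way. A non-Hermitian example is given by a torsion-free subgroup of finite index in the integral orthogonal group of $x^2+y^2+z^2-7w^2$, acting on $V=\bR^{3,1}\otimes\bR^2$. The quotient is a near-horizon geometry that fibers over a closed hyperbolic three-manifold with nine-dimensional nilmanifold fibers.
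\end{rmk}

\section{Further homogeneous quasi-Einstein metrics}

\subsection{The case when $M$ is not aspherical}

We maximize a functional on a space of invariant metrics, as Wang and Ziller \cite{WZ86} did for Einstein metrics. In our setting it is the two-form that prevents collapse.

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
The one-form $B(\xi,\cdot)$ is an invariant connection form on the circle bundle $G/\ker\chi\to G/H$, for a suitable length of the circle. Its curvature is $\omega(Y,Y')=-B([\xi,Y],Y')\neq0$. By Lemma \ref{lem:KK} it suffices to find an invariant solution of \eqref{EM} on $G/H$.

Let $\theta$ be the Cartan involution and $Q=-B(\cdot,\theta\cdot)$. Let $\fm=\fm_0\oplus\fp$, with $\fm_0\subset\fk$, be the $Q$-orthogonal complement of $\fh$. The involution $\theta$ acts on $G/H$ and preserves $\omega$. Consider the inner products $\bar g=Q(P\cdot,\cdot)$ on $\fm$ that are invariant under $H$ and $\theta$. For any of them, the vector dual to $\delta\omega$ is fixed by $\theta$ and by $H$. It therefore lies in $\fm_0$ and commutes with $\xi$, so it is zero.

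For $\lambda<0$ put
\[
\mathcal F(\bar g)=\Scal(\bar g)-\tfrac14|J|^2+\lambda\log\det P .
\]
Let $x_i$ and $x'_l$ be the eigenvalues of $P$ on $\fm_0$ and on $\fp$. The trace of \eqref{ric1} gives $\Scal\le\frac12\sum1/x_i-\frac12\sum1/x'_l$. On $\fm_0$ we have $J=P^{-1}\ad_\xi$, where $\ad_\xi$ is invertible and commutes with $P$. So $|J|^2\ge c\sum x_i^{-2}$ for a constant $c>0$, and
\[
\mathcal F\le\sum_i\Big(\frac1{2x_i}-\frac c{4x_i^2}+\lambda\log x_i\Big)+\sum_l\Big(-\frac1{2x'_l}+\lambda\log x'_l\Big).
\]
Each summand tends to $-\infty$ at $0$ and at $\infty$. Hence $\mathcal F$ attains a maximum. As $G$ is unimodular, the derivative of $\mathcal F$ in the direction $\bar g(A\cdot,\cdot)$ is $\tr\big((\lambda-\frac12J^2-\Ric)A\big)$. The operator $A=\lambda-\frac12J^2-\Ric$ commutes with $H$ and $\theta$, so it is an admissible direction. It therefore vanishes at the maximum.

Now let $G$ be compact, so that $\fp=0$, and consider these solutions for $-1\le\lambda<0$. The trace of \eqref{EM} gives $c\sum x_i^{-2}\le\sum1/x_i+2\dim\fm$. This bounds the $x_i$ from below, uniformly in $\lambda$.

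For an upper bound we use an estimate of B\"ohm \cite{Boh15}. Let $x_1$ be the largest eigenvalue, let $c_{ijk}$ be the structure constants in a $Q$-orthonormal eigenbasis, and let $e_1$ be the corresponding $\bar g$-unit vector. We have $\sum_{j,k}c_{1jk}^2\le1$ and $x_1^2-x_j^2-x_k^2\ge-x_jx_k$. So \eqref{ric1} gives
\[
\Ric(e_1,e_1)=\frac1{2x_1}+\frac14\sum_{j,k}c_{1jk}^2\,\frac{x_1^2-x_j^2-x_k^2}{x_1x_jx_k}\ge\frac1{4x_1}.
\]
By \eqref{EM}, $\Ric(e_1,e_1)\le\frac12|Je_1|^2\le C/x_1^2$ for a constant $C$ depending only on $\xi$. Hence $x_1\le4C$. As $\lambda\to0$, a subsequence of the metrics converges to a solution of \eqref{EM} with $\lambda=0$.
\end{proof}

\subsection{The case when the group is not unimodular}

\begin{proof}[Proof of Theorem \ref{thm:nonunimodular}]
Let $\fa=\bR^2$ with its standard basis $e_1,e_2$, and let $v,v_1,\dots,v_k\in\fa$. Consider the solvable Lie algebra with orthonormal basis $e_1,e_2,Y,Y_1,\dots,Y_k$ whose non-zero brackets are
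\[
[e_1,e_2]=\gamma Y,\qquad[A,Y]=\la v,A\ra Y,\qquad[A,Y_i]=\la v_i,A\ra Y_i\qquad(A\in\fa).
\]
Its Ricci tensor is the right side of \eqref{ric1} minus $\sym\ad_{v+\sum v_i}$ \cite[7.38]{Bes87}. Take $X=mf+\zeta Y$ with $f\in\fa$, so that $\frac12\mathcal L_Xg=-\sym\ad_X$. Put
\[
W=v+\sum_i v_i+mf,\qquad T=(1-\tfrac12\gamma^2)\,\mathrm{Id}-v\otimes v-mf\otimes f .
\]
The non-trivial components of \eqref{QE} with $\lambda=-1$ are
\begin{gather}
\sum_i v_i\otimes v_i=T,\qquad\la v_i,W\ra=1,\label{e1}\\
\la v,W\ra=1+\frac{\gamma^2}2-\frac{\zeta^2}m,\qquad\gamma\det(A,v+W)=\zeta\la2f-v,A\ra\quad(A\in\fa).\label{e2}
\end{gather}

It suffices to find $v,f,W,\gamma,\zeta$ satisfying \eqref{e2} and
\begin{equation}\label{e3}
T>0,\qquad TW=W-v-mf,\qquad\la TW,W\ra=k\geq 2 .
\end{equation}
Indeed, there is then a linear isometry from $(\fa,T)$ into $\bR^k$ that sends $W$ to $(1,\dots,1)$. Its components $v_i$ satisfy \eqref{e1}, and $\sum v_i=TW=W-v-mf$, as required.

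For positive parameters $\epsilon,\zeta,a,b,p$ put
\begin{gather*}
v=(a\epsilon,\,b),\qquad W=(1/\epsilon,\,-b),\qquad f=(a\epsilon/2,\,-pb),\\
\gamma=\frac{\epsilon\zeta(1+2p)b}{1+a\epsilon^2}.
\end{gather*}
The second equation of \eqref{e2} then holds. Given the first, the equation $TW=W-v-mf$ becomes
\[
\tfrac12\gamma^2(v+W)-\tfrac1m\zeta^2v+m\big(\la f,W\ra-1\big)f=0 .
\]
Taking components, we see that these two equations follow from
\begin{gather*}
a-b^2=1+\frac{\gamma^2}2-\frac{\zeta^2}m,\qquad\frac a2+pb^2=1-\frac{\zeta^2}{m^2p},\\
a(1+a\epsilon^2)=mp(1+2p)b^2 .
\end{gather*}
At $\epsilon=\zeta=0$ this system has the solution $b^2=1/(1+2p)$, $a=1+b^2$, where $p$ is the positive root of $mp(1+2p)=2+2p$. Its linearization in $(a,b^2,p)$ is invertible there. To see this, note that the first two linearized equations give $da=d(b^2)$ and $b^2dp=-(\frac12+p)\,da$. The third then gives $\big(1+\frac m2(1+2p)^2\big)da=0$.

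By the implicit function theorem, there are solutions depending continuously on small $(\epsilon,\zeta)$. At $\epsilon=\zeta=0$ we have $T=\diag\big(1,\,pb^2(1-b^2)\big)>0$, so $T$ is uniformly positive nearby. Fix a small $\zeta>0$. As $\epsilon\to0$, the continuous function $\la TW,W\ra$ tends to $\infty$. It therefore takes every sufficiently large integer value $k$, and \eqref{e3} holds.

The derived algebra is spanned by $Y,Y_1,\dots,Y_k$, and $\gamma\neq0$, so the group is not standard. We have $dX^*(A,Y)=-\zeta\la v,A\ra$, so $X^*$ is not closed. Finally, $\mathcal L_Xg(Y_i,Y_i)=-2m\la v_i,f\ra$ and $\sum_i\la v_i,f\ra^2=\la Tf,f\ra>0$, so $X$ is not Killing.
\end{proof}

\begin{thebibliography}{CVW26}

\bibitem[AV26]{AV26} R.~Araujo and N.~Valiyakath, \emph{Quasi-Einstein metrics on solvmanifolds}, arXiv:2612.35795.

\bibitem[Bes87]{Bes87} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

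\bibitem[B\"oh15]{Boh15} C.~B\"ohm, \emph{On the long time behavior of homogeneous Ricci flows}, Comment. Math. Helv. \textbf{90} (2015), 543--571.

\bibitem[BL22]{BL22} C.~B\"ohm and R.~A. Lafuente, \emph{Homogeneous Einstein metrics on Euclidean spaces are Einstein solvmanifolds}, Geom. Topol. \textbf{26} (2022), 899--936.

\bibitem[BL23]{BL23} C.~B\"ohm and R.~A. Lafuente, \emph{Non-compact Einstein manifolds with symmetry}, J. Amer. Math. Soc. \textbf{36} (2023), 591--651.

\bibitem[BW58]{BW58} W.~M. Boothby and H.~C. Wang, \emph{On contact manifolds}, Ann. of Math. \textbf{68} (1958), 721--734.

\bibitem[CLZ16]{CLZ16} Z.~Chen, K.~Liang, and F.~Zhu, \emph{Non-trivial $m$-quasi-Einstein metrics on simple Lie groups}, Ann. Mat. Pura Appl. \textbf{195} (2016), 1093--1109.

\bibitem[CVW26]{CVW26} E.~Cochran, N.~Valiyakath, and W.~Wylie, \emph{Quasi Einstein metrics with constant scalar curvature in low dimensions}, arXiv:2612.41231.

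\bibitem[Cor88]{Cor88} K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem[Dot82]{Dot82} I.~Dotti Miatello, \emph{Ricci curvature of left invariant metrics on solvable unimodular Lie groups}, Math. Z. \textbf{180} (1982), 257--264.

\bibitem[Gho20]{Gho20} A.~Ghosh, \emph{$m$-quasi-Einstein metrics satisfying certain conditions on the potential vector field}, Mediterr. J. Math. \textbf{17} (2020).

\bibitem[Hel78]{Hel78} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[KL13]{KL13} H.~K. Kunduri and J.~Lucietti, \emph{Classification of near-horizon geometries of extremal black holes}, Living Rev. Relativ. \textbf{16} (2013), 8.

\bibitem[Lau10]{Lau10} J.~Lauret, \emph{Einstein solvmanifolds are standard}, Ann. of Math. \textbf{172} (2010), 1859--1877.

\bibitem[Lim22]{Lim22} A.~Lim, \emph{Locally homogeneous non-gradient quasi-Einstein 3-manifolds}, Adv. Geom. \textbf{22} (2022), 79--93.

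\bibitem[MM63]{MM63} Y.~Matsushima and S.~Murakami, \emph{On vector bundle valued harmonic forms and automorphic forms on symmetric Riemannian manifolds}, Ann. of Math. \textbf{78} (1963), 365--416.

\bibitem[Sin60]{Sin60} I.~M. Singer, \emph{Infinitesimally homogeneous spaces}, Comm. Pure Appl. Math. \textbf{13} (1960), 685--697.

\bibitem[Val25]{Val25} N.~Valiyakath, \emph{On nilpotent and solvable quasi-Einstein manifolds}, arXiv:2507.19674.

\bibitem[WZ86]{WZ86} M.~Y. Wang and W.~Ziller, \emph{Existence and non-existence of homogeneous Einstein metrics}, Invent. Math. \textbf{84} (1986), 177--194.

\end{thebibliography}

\end{document}
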